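\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{theorem}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\FEt}{\mathbf{F\acute{E}t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title{Tilting and almost purity: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Kedlaya--Liu and Scholze that a perfectoid algebra and its tilt have equivalent categories of finite \'etale algebras, and we deduce the almost purity theorem. No perfectoid base field is assumed. The proof uses no valuations, localizations or almost ring theory, and it does not first treat the case of fields. Its main step is an explicit substitution in a system of polynomial equations, which lowers the denominator of an idempotent until the idempotent can be read off modulo $p$.
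\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fontaine and Wintenberger \cite{fw} found that certain infinitely ramified extensions of $\Qp$ have the same Galois theory as fields of characteristic $p$. Tate \cite{tate} had already seen that finite extensions of some of these fields are nearly unramified, and Faltings \cite{faltings} extended this to higher dimensions in his \emph{almost purity theorem}. Both phenomena are now understood through one theorem on perfectoid algebras, due independently to Kedlaya and Liu \cite{kl} and to Scholze \cite{scholze}. In this introduction we recall that theorem, describe a new proof, and compare it with the existing ones.

\subsection{The equivalence and almost purity}

Let $R$ be a perfect uniform Banach algebra of characteristic $p$, and let $z \in W(R^\circ)$ be primitive of degree $1$. Each perfect uniform Banach $R$-algebra $S$ has an \emph{untilt}
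\[
S^\sharp = (W(S^\circ)/(z))[p^{-1}].
\]
The ring $A = R^\sharp$ is a perfectoid $\Qp$-algebra, and all perfectoid $\Qp$-algebras arise in this way.

We prove that $S \mapsto S^\sharp$ is an equivalence of tensor categories $\FEt(R) \to \FEt(A)$ between the finite \'etale algebras over $R$ and over $A$. In particular, every $B \in \FEt(A)$ is perfectoid (Theorem~\ref{T:main}). We then show that $B^\circ$ is uniformly almost finite projective and almost \'etale over $A^\circ$ (Theorem~\ref{T:purity}).

These are Theorems~3.6.21 and~5.5.9 of \cite{kl}, in full generality. The first is the theorem announced in the abstract of \cite{kl}, and we regard it as the main theorem of that work. We do not revisit the theory of $\varphi$-modules which is also developed there.

\subsection{Idempotents with small denominators}

The difficulty lies in essential surjectivity. The rings $A^\circ$ and $R^\circ$ are related only through their common quotient $A^\circ/(p)$, and the equations of a highly ramified $B \in \FEt(A)$ cannot be recovered modulo $p$. An idempotent whose denominator is a small root $\pi$ of $p$, on the other hand, can be so recovered.

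We therefore encode a splitting of $B$ as an idempotent $e \in B \otimes_{A^\circ} C$, where
\[
C = A^\circ[T_1,\dots,T_n]/(f_1,\dots,f_n)
\]
is finite free over $A^\circ$. Since $A$ is perfectoid, we can write $f_i(X^p) = g_i(X)^p - \pi^p h_i(X)$. The substitution $T_i = X_i^p$ then maps $C$ to
\[
C_1 = A^\circ[X,U]/(g_i(X) - \pi U_i,\ U_i^p - h_i(X) : i = 1,\dots,n).
\]
This is an algebra of the same kind as $C$, and over it the denominator of $e$ drops by a factor of $\pi$ (\S\ref{S:shrink}). After finitely many steps the denominator is $\pi$. We then copy the equations into characteristic $p$, perturb them so that they define some $S \in \FEt(R)$, and carry $e$ along. This splits $B$ over a factor of $S^\sharp$, and ordinary descent finishes the proof.

\subsection{Relation to earlier work}

The proofs in \cite{kl} and \cite[Theorem~7.9]{scholze} start with the case of fields. They then identify the analytic spectra of $A$ and $R$ using an approximation lemma, show that rational localizations of $A$ are perfectoid, spread out from residue fields, and glue. Kundu \cite{kundu}, following the treatment of \'etale cohomology by \v{C}esnavi\v{c}ius and Scholze \cite[Theorem~2.2.7]{cs}, replaces analytic spaces by arc descent to valuation rings. Bhatt and Scholze \cite[Theorem~10.9]{bs} obtain a more general purity theorem from prismatic cohomology and Andr\'e's flatness lemma.

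None of these tools is used here, and no result of \cite{kl} is assumed. We need only basic facts on Witt vectors and finite \'etale algebras, faithfully flat descent, Hensel's lemma, and the open mapping theorem. The new part is the construction in \S\ref{S:shrink} and its use in Proposition~\ref{P:split}. The following ideas come from elsewhere.
\begin{itemize}
\item
Andr\'e's flatness lemma \cite[\S 2.5]{andre2} solves monic equations in flat perfectoid extensions. Gabber and Ramero \cite[Theorem~16.9.17]{gr2} prove it by studying the $p$-integral closure of $A^\circ[T^{1/p^\infty}]/(f)$; see also \cite[\S 2.3]{cs} and \cite[Theorem~7.14]{bs}. This is the closest precedent for the passage from $C$ to $C_1$, which one can view as a finite step towards such a closure. The idea that such flat covers bear on almost purity appears in \cite{bs}.
\item
Moving equations between characteristics through a common quotient goes back to Krasner and Deligne \cite{deligne}. For systems of equations, see \cite[\S 8]{scholze} and \cite{hattori}. Making an inseparable equation \'etale by adding a linear term is a device of Abhyankar; compare \cite{kedlaya}.
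\item
The material of \S\ref{S:untilt} is known, and is included to keep the proof self-contained. The use of Galois invariants in Proposition~\ref{P:untilt} extends the argument for fields in \cite[Lemma~3.5.4]{kl}; see also \cite[\S 3.4]{andre1}. The use of the inverse of Frobenius there and in Theorem~\ref{T:purity} is the usual proof of almost purity in characteristic $p$ \cite[Chapter~3]{gr1}.
\end{itemize}

\section{Algebraic preliminaries}

We first collect some facts which have nothing to do with perfectoid algebras.

\setcounter{theorem}{0}
\begin{convention}
Fix a prime $p$. Rings are commutative. Banach algebras are taken over a complete, nontrivially valued nonarchimedean field, and their morphisms are continuous.

For a Banach algebra $K$, let $K^\circ$ be the open subring of power-bounded elements. It contains all idempotents, and it contains $x$ whenever it contains $x^p$. We call $K$ \emph{uniform} if $K^\circ$ is bounded. In that case, for any topologically nilpotent unit $t$, the ring $K^\circ$ is $t$-adically complete and $K = K^\circ[t^{-1}]$.
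\end{convention}

\subsection{Finite \'etale algebras}

\begin{defn} \label{D:torsor}
Let $G$ be a finite group. A \emph{$G$-torsor} over a ring $K$ is a faithfully flat $L \in \FEt(K)$ with an action of $G$ by $K$-automorphisms such that
\[
L \otimes_K L \to \prod_{\sigma \in G} L, \qquad x \otimes y \mapsto (\sigma(x)y)_\sigma
\]
is bijective. We use the following standard facts; see \cite[Theorem~1.3]{chr} and \cite[Expos\'e~V]{sga1}.
\begin{enumerate}
\item[(a)]
A ring $L$ with an action of $G$ is a $G$-torsor over $L^G$ if and only if, for each $\sigma \neq 1$, the elements $x - \sigma(x)$ generate the unit ideal.
\item[(b)]
Torsors are stable under base change. An equivariant morphism of $G$-torsors over $K$ is an isomorphism.
\item[(c)]
Let $L$ be a $G$-torsor over $K$ and let $H$ be a subgroup of $G$. Then $L^H$ is finite \'etale over $K$ of rank $[G:H]$, with trace $\sum_{\sigma \in G/H} \sigma$. It is a direct summand of the $K$-module $L$, and its formation commutes with base change. Every $B \in \FEt(K)$ of constant positive rank has this form.
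\item[(d)]
For $B \in \FEt(K)$ the trace pairing is perfect. Thus there are $x_i, y_i \in B$ with
\begin{equation} \label{eq:dual}
b = \sum_{i=1}^m \Tr_{B/K}(b y_i)\, x_i \qquad (b \in B).
\end{equation}
\end{enumerate}
Recall also that an \'etale algebra over a perfect $\Fp$-algebra is perfect \cite[Tag~0EBS]{stacks}.
\end{defn}

A finite projective module over a Banach algebra $K$ has a \emph{natural topology}, which it inherits as a direct summand of some $K^n$. Linear and bilinear maps of such modules are bounded. In this way each $B \in \FEt(K)$ becomes a Banach algebra. In (c) above, $L^H$ has the subspace topology, so $L^\circ \cap L^H = (L^H)^\circ$.

\begin{lemma} \label{L:uniform}
If $K$ is uniform and $B \in \FEt(K)$, then $\Tr_{B/K}(B^\circ) \subseteq K^\circ$ and $B$ is uniform.
\end{lemma}
\begin{proof}
After splitting $K$ into finitely many factors, we may write $B = L^H$. The trace of $b \in B^\circ$ is a sum of conjugates of $b$, so it lies in $L^\circ \cap K = K^\circ$. Rescale the terms of \eqref{eq:dual} so that $y_i \in B^\circ$. Then $B^\circ \subseteq \sum_i K^\circ x_i$, which is bounded.
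\end{proof}

\subsection{Monic systems}

\begin{defn}
A \emph{monic system} over a ring $K$ is a tuple $f = (f_1,\dots,f_n)$ in $K[T] = K[T_1,\dots,T_n]$ such that, for some positive real weights $w_i$ of the variables $T_i$ and some integers $d_i \geq 1$,
\[
f_i = T_i^{d_i} + (\text{terms of weight less than } d_i w_i) \qquad (i=1,\dots,n).
\]
\end{defn}

\begin{lemma} \label{L:free}
For a monic system $f$, the $K$-module $K[T]/(f)$ is free on the monomials $T^a$ with $0 \leq a_i < d_i$.
\end{lemma}
\begin{proof}
Consider the products $T^a f_1^{b_1} \cdots f_n^{b_n}$ with $0 \leq a_i < d_i$ and $b_i \geq 0$. Each is a monomial plus terms of lower weight, and every monomial occurs exactly once as such a leading term. Only finitely many monomials have weight below a given bound, so these products form a basis of $K[T]$. Those with $b \neq 0$ span the ideal $(f)$.
\end{proof}

\begin{lemma} \label{L:present}
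Let $K_0$ be a ring, let $t \in K_0$ be a nonzerodivisor, and put $K = K_0[t^{-1}]$. Then any $B \in \FEt(K)$ is a direct factor of $K[T]/(f)$ for some monic system $f$ over $K_0$.
\end{lemma}
\begin{proof}
Write $B = K[T_1,\dots,T_n]/I$. Since $B$ is \'etale, $d: I/I^2 \to \bigoplus_i B\,dT_i$ is bijective, so some $q_1,\dots,q_n \in I$ generate $I/I^2$. Since $B$ is finite, $I$ contains a monic polynomial $P_i(T_i)$, which we may take of positive degree greater than $\deg q_i$. Put
\[
f_i = P_i(T_i)^2 + q_i.
\]
This is a monic system over $K$ with all weights $1$, and it generates $I/I^2$. Hence the kernel $J$ of $K[T]/(f) \to B$ satisfies $J = J^2$. It is finitely generated, being the kernel of a surjection of finite projective $K$-modules. So $J$ is generated by an idempotent, and $B$ is a direct factor. To put the coefficients in $K_0$, replace $f_i(T)$ by $t^{N d_i} f_i(t^{-N}T)$ for $N$ large.
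\end{proof}

\subsection{Transfer of idempotents}

\begin{defn}
Consider pairs $(\Lambda, \pi)$ in which $\pi$ is a nonzerodivisor of the ring $\Lambda$ and $\Lambda$ is $\pi$-adically complete. An idempotent $e \in \Lambda[\pi^{-1}]$ is \emph{nearly integral} if $\pi e \in \Lambda$. A \emph{truncated morphism} $(\Lambda,\pi) \to (\Lambda',\pi')$ is a ring homomorphism $\Lambda/(\pi^5) \to \Lambda'/(\pi'^5)$ taking $\pi$ to $\pi'$.
\end{defn}

\begin{lemma} \label{L:transfer}
Let $\psi: (\Lambda,\pi) \to (\Lambda',\pi')$ be a truncated morphism. For each nearly integral idempotent $e \in \Lambda[\pi^{-1}]$, there is a unique nearly integral idempotent $\psi_* e \in \Lambda'[\pi'^{-1}]$ with
\[
\pi' \cdot \psi_* e \equiv \psi(\pi e) \pmod{\pi'^3}.
\]
This operation respects composition, orthogonality, and sums of orthogonal idempotents. If $\psi$ comes from a homomorphism $\Lambda \to \Lambda'$ taking $\pi$ to $\pi'$, then $\psi_* e$ is the image of $e$.
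\end{lemma}
\begin{proof}
We write $\pi$ for $\pi'$. Lift $\psi(\pi e)$ to $y \in \Lambda'$, so that $y^2 \equiv \pi y \pmod{\pi^5}$. Put $x = y/\pi$ and $\delta = x^2 - x \in \pi^3 \Lambda'$. By Hensel's lemma, there is $t \in \pi^3\Lambda'$ with $t - t^2 = \delta/(1+4\delta)$. Then $e' = x + (1-2x)t$ satisfies
\[
e'^2 - e' = \delta - (1+4\delta)(t - t^2) = 0, \qquad \pi e' = y + (\pi - 2y)t \equiv y \pmod{\pi^3}.
\]
This proves existence. The difference $c$ of two idempotents satisfies $c^3 = c$, so it vanishes if it lies in $\pi\Lambda'$. This proves uniqueness. If $e_1 e_2 = 0$, then $\pi^2 (\psi_* e_1)(\psi_* e_2) \in \pi^3\Lambda'$, so the idempotent $(\psi_* e_1)(\psi_* e_2)$ vanishes for the same reason. The other assertions follow from uniqueness.
\end{proof}

\section{From characteristic \texorpdfstring{$p$}{p} to characteristic \texorpdfstring{$0$}{0}}
\label{S:untilt}

In this section we construct the functor $\FEt(R) \to \FEt(A)$ and show that it is fully faithful.

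\subsection{Perfectoid algebras as untilts}

\begin{defn}
As in \cite[Definition~3.6.1]{kl}, a uniform Banach $\Qp$-algebra $A$ is \emph{perfectoid} if Frobenius is surjective on $A^\circ/(p)$ and some $x \in A^\circ$ satisfies $x^p \equiv p \pmod{p^2}$.

Let $R$ be a perfect uniform Banach algebra of characteristic $p$. An element $z \in W(R^\circ)$ is \emph{primitive of degree $1$} if $z = [\overline{z}] + pu$, where $\overline{z}$ is a topologically nilpotent unit of $R$ and $u \in W(R^\circ)^\times$. (The definition in \cite{kl} also normalizes the norm of $\overline{z}$, which we do not need.)
\end{defn}

\begin{hypothesis} \label{H:main}
From now on, fix such a pair $(R,z)$. For $S$ a perfect uniform Banach $R$-algebra, put $S^\sharp = (W(S^\circ)/(z))[p^{-1}]$. Put $A = R^\sharp$ and $\varpi = \overline{z}^{1/p^3}$, and let $\pi$ be the class of $[\varpi]$.

Then $\pi^{p^3} = -pu$, so both $\pi^5$ and $\pi^p$ divide $p$ in $W(R^\circ)/(z)$. The Teichm\"uller map extends to a multiplicative map $S \to S^\sharp$, written $s \mapsto s^\sharp$.
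\end{hypothesis}

\begin{lemma} \label{L:untilt}
Let $S$ be a perfect uniform Banach $R$-algebra, and put $\Lambda = W(S^\circ)/(z)$.
\begin{enumerate}
\item[(a)]
The ring $\Lambda$ is $p$-torsion-free and $p$-adically complete. We give $S^\sharp$ the Banach algebra structure with unit ball $\Lambda$.
\item[(b)]
We have $(S^\sharp)^\circ = \Lambda$, and $S^\sharp$ is perfectoid. The map $s \mapsto s^\sharp$ induces a ring isomorphism, functorial in $S$,
\begin{equation} \label{eq:bridge}
S^\circ/(\varpi^5) \cong (S^\sharp)^\circ/(\pi^5).
\end{equation}
\item[(c)]
The map $\varepsilon \mapsto \varepsilon^\sharp$ is a bijection from the idempotents of $S$ to those of $S^\sharp$, and $(\varepsilon S)^\sharp = \varepsilon^\sharp S^\sharp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\overline{z}$ is a nonzerodivisor of $S^\circ$, multiplication by $z$ is injective on each $W(S^\circ)/(p^n)$, and hence on $W(S^\circ)$. In particular, $px = zy$ forces $p \mid y$ and so $z \mid x$. Thus $\Lambda$ is $p$-torsion-free. Completeness follows by taking the inverse limit of the exact sequences
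\[
0 \to W(S^\circ)/(p^n) \stackrel{z}{\to} W(S^\circ)/(p^n) \to \Lambda/(p^n) \to 0.
\]
This proves (a).

We have $\Lambda/(p) = S^\circ/(\overline{z})$, and hence $\Lambda/(\pi^k) = S^\circ/(\varpi^k)$ for $k \leq p^3$. It follows that $s^\sharp \in \Lambda$ implies $s \in S^\circ$. Indeed, if $\varpi^k s \in S^\circ$ with $k \geq 1$, then $(\varpi^k s)^\sharp \in \pi\Lambda$, and so $\varpi^{k-1}s \in S^\circ$.

Let $x \in S^\sharp$ be power-bounded. To show that $x \in \Lambda$, we may assume by induction that $\pi x \in \Lambda$. Then $x \in s^\sharp + \Lambda$ for some $s \in \varpi^{-1}S^\circ$. The element $s^\sharp$ is power-bounded, so $(\varpi^c s^n)^\sharp \in \Lambda$ for some $c$ and all $n$. By the previous paragraph $s$ is power-bounded, and so $x \in \Lambda$. Thus $(S^\sharp)^\circ = \Lambda$.

Frobenius is surjective on $\Lambda/(p) = S^\circ/(\overline{z})$. If $v^p \equiv -u^{-1} \pmod p$, then $(v\pi^{p^2})^p \equiv p \pmod{p^2}$. This proves (b). Part (c) holds because idempotents lift uniquely from $S^\circ/(\varpi) = \Lambda/(\pi)$ to each of the complete rings $S^\circ$ and $\Lambda$.
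\end{proof}

The next lemma serves only to show that Hypothesis~\ref{H:main} covers every perfectoid algebra.

\begin{lemma} \label{L:tilt}
Every perfectoid algebra $A$ is isomorphic to $R^\sharp$ for some pair $(R,z)$.
\end{lemma}
\begin{proof}
Let $R_0$ be the inverse limit of $A^\circ/(p)$ along Frobenius. Since $A^\circ$ is $p$-adically complete, the elements of $R_0$ correspond multiplicatively to the sequences $r = (r_0,r_1,\dots)$ in $A^\circ$ with $r_{n+1}^p = r_n$, and there is a homomorphism $\theta: W(R_0) \to A^\circ$ with $\theta([r]) = r_0$ \cite[\S 1.2]{fontaine}. The projections $R_0 \to A^\circ/(p)$ are surjective, and hence so is $\theta$.

Take $x$ with $x^p \equiv p \pmod{p^2}$ and choose $\overline{z} \in R_0$ with $\overline{z}_1 \equiv x \pmod p$. Then $\overline{z}_0/p$ is a unit of $A^\circ$. So $\overline{z}$ is a nonzerodivisor, and $\overline{z}^k$ divides $r$ if and only if $p^k$ divides $r_0$. In particular, the $n$-th projection has kernel $(\overline{z}^{p^n})$. Hence $R_0$ is $\overline{z}$-adically complete and $R_0/(\overline{z}) = A^\circ/(p)$. The same divisibility criterion shows that $R = R_0[\overline{z}^{-1}]$ has $R^\circ = R_0$.

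Choose $u$ with $\theta(u) = -\overline{z}_0/p$. It is a unit modulo $(p,[\overline{z}])$, and hence a unit. Put $z = [\overline{z}] + pu$. Then $\theta$ induces a map $W(R_0)/(z) \to A^\circ$ of $p$-adically complete, $p$-torsion-free rings. It is bijective modulo $p$, and hence bijective.
\end{proof}

\subsection{Untilting finite \'etale algebras}

By Lemma~\ref{L:uniform}, each $S \in \FEt(R)$ is a perfect uniform Banach $R$-algebra, so $S^\sharp$ is defined. By Lemma~\ref{L:untilt}(c), finite product decompositions of $R$ and $A$ correspond. We use this to compare ranks, and to reduce to the case of constant rank.

\begin{prop} \label{P:untilt}
Let $S$ be a finite \'etale $R$-algebra.
\begin{enumerate}
\item[(a)]
If $L$ is a $G$-torsor over $R$, then $L^\sharp$ is a $G$-torsor over $A$, and $(L^\sharp)^H = (L^H)^\sharp$ for each subgroup $H$.
\item[(b)]
The $A$-algebra $S^\sharp$ is finite \'etale of the same rank as $S$, and its topology is the natural one.
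\item[(c)]
For any perfect uniform Banach $R$-algebra $R'$, the map $S^\sharp \otimes_A R'^\sharp \to (S \otimes_R R')^\sharp$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Taking $H$-invariants in the exact sequence of $\QQ[G]$-modules
\[
0 \to W(L^\circ)[p^{-1}] \stackrel{z}{\to} W(L^\circ)[p^{-1}] \to L^\sharp \to 0
\]
gives $(L^\sharp)^H = (L^H)^\sharp$. In particular $(L^\sharp)^G = A$. For $\sigma \neq 1$, Definition~\ref{D:torsor}(a) gives a relation $\varpi^{p^k} = \sum_i a_i (x_i - \sigma(x_i))$ with $a_i, x_i \in L^\circ$. By taking $p^k$-th roots we may assume that $k=0$. Then \eqref{eq:bridge} gives
\[
\sum_i a_i^\sharp (x_i^\sharp - \sigma(x_i^\sharp)) \equiv \pi \pmod{\pi^5},
\]
so the left side is a unit of $L^\sharp$. By Definition~\ref{D:torsor}(a) again, this proves (a).

For the rest we may assume that $S = L^H$. Then (b) follows from (a), together with the open mapping theorem applied to a surjection $A^n \to S^\sharp$. By (a) over $R$ and over $R'$, the map $L^\sharp \otimes_A R'^\sharp \to (L \otimes_R R')^\sharp$ is a morphism of $G$-torsors over $R'^\sharp$, and hence an isomorphism. Taking $H$-invariants gives (c).
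\end{proof}

\begin{cor} \label{C:ff}
The functor $S \mapsto S^\sharp$ from $\FEt(R)$ to $\FEt(A)$ preserves ranks and tensor products, and it is fully faithful.
\end{cor}
\begin{proof}
Only full faithfulness remains to be shown. By taking graphs, morphisms $S_1 \to S_2$ in $\FEt(R)$ correspond to the direct factors of $S_1 \otimes_R S_2$ of rank $1$ over $S_2$. The same description holds over $A$. Lemma~\ref{L:untilt}(c) and Proposition~\ref{P:untilt}(c) match the direct factors of $S_1 \otimes_R S_2$ with those of $S_1^\sharp \otimes_A S_2^\sharp$. The ranks agree by Proposition~\ref{P:untilt}(b), applied over $S_2$.
\end{proof}

\section{From characteristic \texorpdfstring{$0$}{0} to characteristic \texorpdfstring{$p$}{p}}

We now prove essential surjectivity and deduce almost purity.

\setcounter{theorem}{0}
\begin{convention}
A \emph{monic algebra} is an algebra $C = A^\circ[T]/(f)$, where $f$ is a monic system over $A^\circ$. Unadorned tensor products are over $A^\circ$. For $B \in \FEt(A)$, the ring $B^\circ \otimes C$ is finite free over $B^\circ$. It is therefore $\pi$-torsion-free, and it is $\pi$-adically complete by Lemma~\ref{L:uniform}.
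\end{convention}

\subsection{Lowering denominators}
\label{S:shrink}

\begin{prop} \label{P:key}
Every monic algebra $C$ admits an injective $A^\circ$-algebra homomorphism to a monic algebra $C_1$ with the following property. For any $B \in \FEt(A)$, any $x \in B^\circ \otimes C$ with $x^p \in \pi^p(B^\circ \otimes C)$ maps into $\pi(B^\circ \otimes C_1)$.
\end{prop}
\begin{proof}
Write $C = A^\circ[T]/(f)$, with degrees $d_i$ and weights $w_i$. Take new variables $X_i$ of weight $w_i$, and write $X^p$ for $(X_1^p,\dots,X_n^p)$. Form $g_i \in A^\circ[X]$ from $f_i$ by replacing each coefficient with a $p$-th root modulo $\pi^p$, keeping the coefficients $0$ and $1$ unchanged. Since $\pi^p$ divides $p$, we have
\begin{equation} \label{eq:key}
f_i(X^p) = g_i(X)^p - \pi^p h_i(X)
\end{equation}
for some $h_i \in A^\circ[X]$. Put
\[
C_1 = A^\circ[X_1,\dots,X_n,U_1,\dots,U_n]/(g_i(X) - \pi U_i,\ U_i^p - h_i(X) : i=1,\dots,n).
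\]
The terms $X_i^{pd_i}$ cancel in \eqref{eq:key}, so every term of $h_i$ has weight less than $p d_i w_i$. Give $U_i$ a weight slightly less than $d_i w_i$. The equations of $C_1$ then form a monic system, with leading terms $X_i^{d_i}$ and $U_i^p$.

By \eqref{eq:key}, $f_i(X^p)$ vanishes in $C_1$, so $T_i \mapsto X_i^p$ defines a map $C \to C_1$. It is injective, because eliminating $U$ gives
\[
C_1[\pi^{-1}] = A[X]/(f(X^p)) = C[\pi^{-1}][X]/(X_1^p - T_1,\dots,X_n^p - T_n).
\]

The $p$-th power map is a ring homomorphism $B^\circ/(\pi) \to B^\circ/(\pi^p)$. It is injective, since $(b/\pi)^p \in B^\circ$ implies $b/\pi \in B^\circ$. Applied to coefficients it carries $g_i$ to $f_i$, so it defines a ring homomorphism
\[
(B^\circ/(\pi))[X]/(g) \to (B^\circ/(\pi^p))[T]/(f), \qquad \sum_a b_a X^a \mapsto \sum_a b_a^p T^a.
\]
This map is also injective, because by Lemma~\ref{L:free} the two sides have bases of monomials with the same exponents. Represent $x$ by a polynomial $x(T) \in B^\circ[T]$. The map sends $x(X^p)$ to $x(T)^p$, which is zero by hypothesis. Hence $x(X^p)$ lies in the ideal $(\pi, g_1,\dots,g_n)$ of $B^\circ[X]$. Since $g_i = \pi U_i$ in $C_1$, the image of $x$ is divisible by $\pi$.
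\end{proof}

\begin{cor} \label{C:shrink}
Let $B \in \FEt(A)$, let $C$ be a monic algebra, and let $e \in B \otimes C$ be an idempotent. Then $C$ embeds in a monic algebra $\widetilde{C}$ such that $\pi e \in B^\circ \otimes \widetilde{C}$. We may also arrange that the equations of $\widetilde{C}$ are polynomials in the $p$-th powers of the variables.
\end{cor}
\begin{proof}
Suppose that $x = \pi^m e$ lies in $B^\circ \otimes C$ with $m \geq 2$. Then $x^p = \pi^{m(p-1)}x$ and $m(p-1) \geq p$. So Proposition~\ref{P:key} gives $\pi^{m-1}e \in B^\circ \otimes C_1$. Repeat until $m=1$. For the last assertion, replace the final system $f(T)$ by the monic system $f(T^p)$, which adjoins a $p$-th root of each variable.
\end{proof}

\begin{example}
Take $p=2$, $B = A$, $f = T^2 - \pi^2 T$ and $e = T/\pi^2$. We may choose $g = h = X^2$. Then $C_1 = A^\circ[X,U]/(X^2 - \pi U,\ U^2 - X^2)$, and $e$ becomes $U/\pi$.
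\end{example}

\subsection{The equivalence of categories}

\begin{prop} \label{P:split}
Let $B$ be a $G$-torsor over $A$. Then there is a faithfully flat $S \in \FEt(R)$ such that $B \otimes_A S^\sharp$ is the trivial torsor $\prod_G S^\sharp$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:present}, we have $B \cong e_0 C[\pi^{-1}]$ for some monic algebra $C$ and some idempotent $e_0 \in C[\pi^{-1}]$. Let $G$ act on $B \otimes C$ through $B$. The decomposition $B \otimes_A B \cong \prod_G B$ provides an idempotent $e \in B \otimes C$, and the following hold.
\begin{enumerate}
\item[(i)]
The idempotents $\sigma(e)$ for $\sigma \in G$ are pairwise orthogonal, with sum $1 \otimes e_0$.
\item[(ii)]
No nonzero element of $A$ kills $e_0$.
\end{enumerate}
These are the only properties of $e$ and $e_0$ that we use, and they persist when $C$ is embedded in another monic algebra. By Corollary~\ref{C:shrink}, we may thus assume that $\pi e \in B^\circ \otimes C$ and that $C = A^\circ[T]/(f)$ with $f_i \in A^\circ[T_1^p,\dots,T_n^p]$. By (i), the coordinates of $\pi e_0$ in the monomial basis lie in $A \cap B^\circ = A^\circ$. So $\pi e_0 \in C$.

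We now pass to characteristic $p$. Choose $F_i \in R^\circ[T_1^p,\dots,T_n^p]$ matching $f_i$ under the isomorphism $R^\circ/(\varpi^5) \cong A^\circ/(\pi^5)$, keeping the coefficients $0$ and $1$ unchanged. Put
\[
C' = R^\circ[T]/(F_1 + \varpi^5 T_1,\ \dots,\ F_n + \varpi^5 T_n), \qquad S' = C'[\varpi^{-1}].
\]
These equations form a monic system because $d_i \geq p > 1$. Their Jacobian matrix is $\varpi^5$ times the identity, so $S' \in \FEt(R)$. The subring $C'$ of $S'$ is bounded, so it lies in $S'^\circ$. We obtain a homomorphism of $A^\circ/(\pi^5)$-algebras
\[
\psi: C/(\pi^5) \stackrel{\iota}{\cong} C'/(\varpi^5) \to S'^\circ/(\varpi^5) \cong (S'^\sharp)^\circ/(\pi^5).
\]
Using Lemma~\ref{L:transfer}, put $\varepsilon = \iota_* e_0 \in S'$, so that $\psi_* e_0 = \varepsilon^\sharp$. We claim that $S = \varepsilon S'$ has the required properties.

Let $\eta \in R$ be the idempotent of the locus where $S$ has rank $0$, so that $\eta\varepsilon = 0$. Since $(\iota^{-1})_*$ preserves orthogonality, $\eta^\sharp e_0 = 0$. By (ii) we get $\eta^\sharp = 0$, and so $\eta = 0$. Thus $S$ is faithfully flat over $R$.

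The algebra $B \otimes_A S'^\sharp$ is finite \'etale over $A$, and hence uniform. The map $\psi$ extends $B^\circ$-linearly to a $G$-equivariant truncated morphism
\[
\Psi: (B^\circ \otimes C)/(\pi^5) \to (B \otimes_A S'^\sharp)^\circ/(\pi^5).
\]
By (i) and Lemma~\ref{L:transfer}, the translates of $\Psi_* e$ are pairwise orthogonal, with sum $1 \otimes \varepsilon^\sharp$. They split $B \otimes_A S^\sharp$ into $\#G$ factors, which $G$ permutes simply transitively. The total rank over $S^\sharp$ is $\#G$, so each factor has rank $1$ and equals $S^\sharp$.
\end{proof}

\begin{theorem} \label{T:main}
The functor $S \mapsto S^\sharp$ is a rank-preserving equivalence of tensor categories $\FEt(R) \to \FEt(A)$. Every $B \in \FEt(A)$, with its natural topology, is a perfectoid uniform Banach algebra.
\end{theorem}
\begin{proof}
By Corollary~\ref{C:ff}, Proposition~\ref{P:untilt}(b) and Lemma~\ref{L:untilt}(b), it suffices to prove essential surjectivity. We may assume that $B$ has constant rank $d>0$, so that $B = L^H$ for some $G$-torsor $L$ over $A$. Proposition~\ref{P:split} gives a faithfully flat $S \in \FEt(R)$ such that $S^\sharp$ trivializes $L$. Hence $B \otimes_A S^\sharp \cong (S^d)^\sharp$, and this algebra carries a descent datum for the faithfully flat map $A \to S^\sharp$.

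By Proposition~\ref{P:untilt}(c), untilting commutes with base change, and the tensor powers of $S^\sharp$ over $A$ are the untilts of the tensor powers of $S$ over $R$. Apply Corollary~\ref{C:ff} over $S \otimes_R S$ and $S \otimes_R S \otimes_R S$. It shows that the descent datum is the untilt of a descent datum on $S^d$ for $R \to S$. By faithfully flat descent, the latter comes from some $S_0 \in \FEt(R)$. Then $S_0^\sharp$ and $B$ have isomorphic descent data, so they are isomorphic.
\end{proof}

\begin{remark}
When $A$ and $R$ are fields, Theorem~\ref{T:main} identifies their absolute Galois groups. The case of perfectoid fields \cite[Theorem~3.5.6]{kl} is thus a consequence of the proof.
\end{remark}

\subsection{Almost purity}

\begin{defn}
Let $A^{\circ\circ}$ be the ideal of topologically nilpotent elements of $A^\circ$, and let $B \in \FEt(A)$. We say that $B^\circ$ is \emph{uniformly almost finite projective} over $A^\circ$ if there is an $m$ such that, for each $t \in A^{\circ\circ}$, multiplication by $t$ on $B^\circ$ factors $A^\circ$-linearly through $(A^\circ)^m$. We then call $B^\circ$ \emph{almost \'etale} if $A^{\circ\circ}$ kills the kernel and cokernel of the map $B^\circ \to \Hom_{A^\circ}(B^\circ,A^\circ)$ given by the trace pairing. These are the notions of \cite[Definition~5.5.8]{kl}.
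\end{defn}

\begin{theorem}[Almost purity] \label{T:purity}
Let $A$ be a perfectoid algebra and let $B \in \FEt(A)$. Then $B^\circ$ is uniformly almost finite projective and almost \'etale over $A^\circ$. Moreover, $\Omega_{B^\circ/A^\circ} = 0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:tilt} and Theorem~\ref{T:main}, we may assume that $A = R^\sharp$ and $B = S^\sharp$, with $S = L^H$ for some $G$-torsor $L$ over $R$. The traces of $S/R$ and $B/A$ are both given by $\sum_{\sigma \in G/H}\sigma$. Hence $\Tr_{S/R}$ commutes with Frobenius. Also, the two traces agree under \eqref{eq:bridge}, as one checks after the injection $R^\circ/(\varpi^5) \to L^\circ/(\varpi^5)$.

Clearing denominators in \eqref{eq:dual} gives $N$, $m$ and $x_i, y_i \in S^\circ$ with
\[
\varpi^{p^N} s = \sum_{i=1}^m \Tr_{S/R}(s y_i)\, x_i \qquad (s \in S).
\]
Fix $k \geq 0$ and put $\pi_k = (\varpi^{1/p^k})^\sharp$. After replacing the $x_i$ and $y_i$ by their $p^{N+k}$-th roots, the same identity holds with $\varpi^{1/p^k}$ in place of $\varpi^{p^N}$. Therefore
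\[
\Phi(b) = \pi_k^{-1} \sum_{i=1}^m \Tr_{B/A}(b y_i^\sharp)\, x_i^\sharp
\]
defines an $A^\circ$-linear endomorphism of $B^\circ$ which is the identity modulo $\pi$. It is invertible because $B^\circ$ is complete. With $v_i = \Phi^{-1}(x_i^\sharp)$, we obtain
\begin{equation} \label{eq:almost}
\pi_k b = \sum_{i=1}^m \Tr_{B/A}(b y_i^\sharp)\, v_i \qquad (b \in B^\circ).
\end{equation}

Each $t \in A^{\circ\circ}$ is divisible by some $\pi_k$, since $t^{p^k} \in \pi A^\circ$ for $k$ large. Equation \eqref{eq:almost} factors multiplication by $\pi_k$ through $(A^\circ)^m$, and $m$ does not depend on $k$. For $\lambda \in \Hom_{A^\circ}(B^\circ,A^\circ)$, it shows that $\pi_k\lambda$ is the trace pairing against $\sum_i \lambda(v_i) y_i^\sharp$. The map $B^\circ \to \Hom_{A^\circ}(B^\circ,A^\circ)$ is injective because $B$ is \'etale over $A$. This proves the first assertion.

Finally, $\Omega = \Omega_{B^\circ/A^\circ}$ vanishes after inverting $p$. By \eqref{eq:almost} with $k=0$, the module $\pi\Omega$ lies in the span of $dv_1,\dots,dv_m$. So a single power of $p$ kills $\Omega$. On the other hand, every element of $B^\circ$ has the form $b^p + pc$, so $\Omega = p\Omega$. Hence $\Omega = 0$.
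\end{proof}

\end{document}
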